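\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}

\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cC{\mathcal{C}}
\def\H{\mathrm{H}}
\def\E{\mathrm{E}}
\def\F{\mathbb{F}_{2}}
\def\Ext{\mathrm{Ext}}
\def\oG{\overline{\Gamma}}

\begin{document}
\title{The $tmf$-Hurewicz image of $A_1$ via $g$-localisation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A_1$ be one of the four finite spectra of Davis and Mahowald whose cohomology is free of rank one over $\A(1)$. We give a short proof of Pham's theorem that $\pi_*(A_1)\to\pi_*(tmf\wedge A_1)$ is surjective. The proof inverts the class $g$ in the Adams spectral sequence. It treats the four spectra at once, and uses neither the computation of $\pi_*(tmf\wedge A_1)$ nor a $v_2$-self-map.
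\end{abstract}

\tableofcontents

\section*{Introduction}

Let $Y$ be the smash product of the cofibres of $2$ and of $\eta$ on the sphere. Davis and Mahowald \cite{DM81} showed that $Y$ has $v_1$-self-maps $\Sigma^2Y\to Y$, and that their cofibres fall into four homotopy types. The cohomology of each is free on a class of degree $0$ over the subalgebra $\A(1)$ of the Steenrod algebra. Throughout, $A_1$ stands for any of these four spectra.

The unit of the ring spectrum $tmf$ of connective topological modular forms gives the Hurewicz map $H:A_1\to tmf\wedge A_1$. Our purpose is to give a simpler proof of the following theorem.

\begin{Theorem}[Pham \cite{Pha23}]\label{main}
For each of the four spectra $A_1$, the map $H_*:\pi_n(A_1)\to\pi_n(tmf\wedge A_1)$ is surjective for every $n$.
\end{Theorem}

Pham deduces from it that the edge homomorphism of the topological duality spectral sequence for $A_1$ is surjective. The theorem is also a source of infinite families in the stable stems, see \cite{BBQ24}.

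The proof in \cite{Pha23} starts from the computation of $\pi_*(tmf\wedge A_1)$ in \cite{Pha22}, and uses the $v_2^{32}$-self-map of \cite{BEM17} to reduce to a finite list of generators. The list depends on the homotopy type of $A_1$. Differentials on lifts of these generators are then excluded by studying the action of $g\in\Ext^{4,24}_{\A_*}(\F)$ in strips of slope $1/5$, through a sequence of nine Davis--Mahowald spectral sequences.

We work instead with lines of slope $1/6$. The whole Adams $\E_2$-term of $tmf\wedge A_1$ lies on or above such a line. Every differential of $A_1$ leaving this half-plane lands in a region where inverting $g$ loses no information, and this reduces the theorem, in all stems at once, to a $g$-local statement. After inverting $g$, every permanent cycle of $tmf\wedge A_1$ is hit by a $d_2$ or a $d_3$. So it is enough to lift the sources of these differentials, which is easy. The only computation concerning $A_1$ that we quote is that of $\Ext_{\A(2)_*}(\H_*A_1)$, and no result proved in \cite{Pha23} is used.

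Several ideas come from earlier work. The vanishing line of slope $1/5$ appears in \cite{BEM17,Pha23}, and the idea of carrying $g$-divisibility and $g$-freeness from one page to the next is in \cite{Pha23}. The use of a $d_3$ of $tmf$ to remove $g$-towers goes back to \cite{BHHM08,BEM17}, and $g$-local $\Ext$ groups are studied in \cite{BMQ23,BBC23}. Deriving periodicity from a vanishing line, and comparing an Adams spectral sequence with its localisation above a line, are classical methods, see \cite{Ada66,Mil81}.

\medskip\noindent
\textbf{Convention.} Spectra are $2$-local and homology has coefficients in $\F$. We write $\Ext_A(M)$ for $\Ext^{*,*}_A(\F,M)$. All classes are homogeneous. A class in $\Ext^{s,t}$ has \emph{bidegree} $(n,s)$, where $n=t-s$ is its stem, and we put
$$\omega_5=n-5s,\qquad \omega_6=n-6s.$$
A \emph{permanent cycle} is a class of an $\E_2$-term on which all differentials vanish; it is allowed to be a boundary.

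\section{Background and tools}

\subsection{The cohomology of $\A$ and of $\A(2)$}

The dual Steenrod algebra is $\A_*=\F[\zeta_1,\zeta_2,\dots]$, with $|\zeta_k|=2^k-1$ and coproduct $\Delta\zeta_k=\sum_i\zeta_i\otimes\zeta_{k-i}^{2^i}$. It has the quotient Hopf algebra $\A(2)_*=\F[\zeta_1,\zeta_2,\zeta_3]/(\zeta_1^8,\zeta_2^4,\zeta_3^2)$. By \cite{Mat16}, $\H_*tmf$ is the comodule algebra
$$\Gamma=\A_*\square_{\A(2)_*}\F=\F[\zeta_1^8,\zeta_2^4,\zeta_3^2,\zeta_4,\dots].$$
We identify $\Ext_{\A_*}(\Gamma\otimes M)$ with $\Ext_{\A(2)_*}(M)$ by change of rings. The comodules
$$\oG=\Gamma/\F,\qquad \Gamma'=\Gamma/\F\{1,\zeta_1^8\}$$
are concentrated in degrees $\geq 8$ and $\geq 12$, respectively. As usual, $h_i$ is the class of $[\zeta_1^{2^i}]$ in the cobar complex. We need the following standard facts.

\begin{Theorem}\label{facts}\leavevmode
\begin{itemize}
\item[(i)] \textup{(\cite{Tan70,BR21})} The class $g\in\Ext_{\A_*}(\F)$ of bidegree $(20,4)$ is a permanent cycle for the sphere, and $h_3g=0$, $h_2g^2=0$.
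\item[(ii)] \textup{(\cite{SI67}, \cite[Chapters 1 and 3]{BR21})} The algebra $\Ext_{\A(2)_*}(\F)$ is generated by classes with the following bidegrees:
$$\begin{array}{ccccccc}
h_0&h_1&h_2&c_0&\alpha&w_1&d_0\\
(0,1)&(1,1)&(3,1)&(8,3)&(12,3)&(8,4)&(14,4)\\[4pt]
e_0&\delta&\beta&g&\gamma&w_2\\
(17,4)&(32,7)&(15,3)&(20,4)&(25,5)&(48,8)
\end{array}$$
Here $g$ is the restriction of the class in (i), and $\beta\gamma=g^2$.
\item[(iii)] \textup{(\cite[Chapter 5]{BR21})} In the Adams spectral sequence for $tmf$, $d_3(w_2^2)=\beta g^4$.
\end{itemize}
\end{Theorem}

The generators other than $w_2$ have $\omega_5\leq0$, with equality only for $\beta$, $g$ and $\gamma$. Hence
\begin{equation}\label{sparse}
\Ext_{\A(2)_*}(\F)=\begin{cases}
0&\text{in bidegrees }(24,4),\ (28,4),\ (44,8),\\
\F\{g\}&\text{in bidegree }(20,4),\\
\F\{w_2\}&\text{in bidegree }(48,8).
\end{cases}
\end{equation}

\subsection{The $g$-localised Adams spectral sequence}

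Let $\E_r(X)$ be the Adams spectral sequence of a connective spectrum $X$. It is a module over the spectral sequence of commutative algebras $\E_r(S^0)$. Since $g$ is a permanent cycle and localisation is exact, the groups $g^{-1}\E_r(X)$ form a spectral sequence, and there is a map of spectral sequences
$$\ell:\E_r(X)\to g^{-1}\E_r(X).$$
We never use any convergence property of the target. The letter $\ell$ will also denote the localisation map of any other $\F[g]$-module. Note that $d_r$ lowers $\omega_5$ by $5r+1$ and $\omega_6$ by $6r+1$, while $g$ preserves $\omega_5$ and lowers $\omega_6$ by $4$.

\begin{Lemma}\label{detect}
Suppose that $\ell:\E_2(X)\to g^{-1}\E_2(X)$ is surjective for $\omega_6\leq-4$ and injective for $\omega_6\leq-11$. If $x\in\E_2(X)$ has $\omega_6\leq0$ and $\ell x$ is a permanent cycle, then $x$ is a permanent cycle.
\end{Lemma}

\begin{proof}
We claim that on $\E_r$ the map $\ell$ is surjective for $\omega_6\leq-4$ and injective for $\omega_6\leq1-6r$. For $r=2$ this is the hypothesis. Assume it for $r$.

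A $d_r$-cycle of $g^{-1}\E_r$ with $\omega_6\leq-4$ has the form $\ell y$. The class $d_ry$ is killed by $\ell$ and has $\omega_6\leq-5-6r$, so it is zero. This gives surjectivity on $\E_{r+1}$. Next, let $y\in\E_r$ have $\omega_6\leq1-6(r+1)$ and suppose that $\ell y=d_r\xi$. Then $\omega_6(\xi)\leq-4$, so $\xi=\ell z$ for some $z$, and $y=d_rz$ by injectivity on $\E_r$. This gives injectivity on $\E_{r+1}$ and proves the claim.

If $x$ survives to $\E_r$, then $d_rx$ is killed by $\ell$ and has $\omega_6\leq-1-6r$. By the claim it is zero.
\end{proof}

\section{The $tmf$-Hurewicz image of $A_1$}

For a bounded below $\A_*$-comodule $M$, set
$$\cE(M)=\Ext_{\A_*}(M\otimes\H_*A_1).$$
Thus $\cE(\F)=\E_2(A_1)$ and $\cE(\Gamma)=\E_2(tmf\wedge A_1)$, and there is a long exact sequence
\begin{equation}\label{les}
\cdots\to\cE(\oG)\xrightarrow{\ \partial\ }\cE(\F)\xrightarrow{\ H_*\ }\cE(\Gamma)\xrightarrow{\ q\ }\cE(\oG)\to\cdots
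\end{equation}
in which $\partial$ lowers $\omega_5$ by $6$ and $\omega_6$ by $7$. Our input on $A_1$ is the following algebraic computation, valid for all four spectra; see also \cite[Section 2]{BEM17}.

\begin{Proposition}[{\cite[Proposition 3.2.5]{Pha22}}]\label{chart}
As a module over $\F[h_2,g,w_2]$, the group $\cE(\Gamma)=\Ext_{\A(2)_*}(\H_*A_1)$ is a direct sum of sixteen cyclic modules $\F[h_2,g,w_2]/(h_2^k,h_2g)$, with generators in the following bidegrees $(n,s)$:
$$\begin{array}{c|l}
k=3&(0,0),\ (6,1),\ (17,3),\ (23,4)\\
k=2&(5,1),\ (11,2),\ (15,3),\ (21,4)\\
k=1&(30,6),\ (32,6),\ (36,7),\ (38,7),\ (42,8),\ (47,9),\ (48,9),\ (53,10).
\end{array}$$
\end{Proposition}

We use only three consequences.

\begin{Corollary}\label{bounds}\leavevmode
\begin{itemize}
\item[(i)] Nonzero classes of $\cE(\Gamma)$ have $\omega_5\geq-4$ and $\omega_6\leq0$.
\item[(ii)] The kernel and the cokernel of $g$ on $\cE(\Gamma)$ are concentrated in $\omega_6\geq-7$.
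\item[(iii)] $g^{-1}\cE(\Gamma)$ is free over $\F[g^{\pm1},w_2]$ on classes with $0\leq\omega_5\leq3$.
\end{itemize}
\end{Corollary}

\begin{proof}
The values of $(\omega_5,\omega_6)$ on $h_2$, $g$, $w_2$ are $(-2,-3)$, $(0,-4)$, $(8,0)$. Every generator $e$ has $0\leq\omega_5\leq3$ and $\omega_6\leq0$, which gives (i) and (iii). The least values of $\omega_6$ in the three rows are $-1$, $-3$, $-7$. So the classes $w_2^ih_2^je$ with $0\leq j<k$ have $\omega_6\geq-7$. They span the cokernel of $g$, and those with $j>0$ span its kernel.
\end{proof}

\subsection{The algebraic $tmf$-Hurewicz homomorphism}

We first transport these bounds from $\A(2)$ to $\A$.

\begin{Proposition}[Vanishing and periodicity]\label{lines}
Let $M$ be concentrated in degrees $\geq c$.
\begin{itemize}
\item[(i)] $\cE(M)=0$ for $\omega_5\leq c-5$.
\item[(ii)] Every class of $\cE(M)$ with $\omega_6\leq c-8$ is divisible by $g$.
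\item[(iii)] The map $\ell:\cE(M)\to g^{-1}\cE(M)$ is surjective for $\omega_6\leq c-4$ and injective for $\omega_6\leq c-11$.
\end{itemize}
\end{Proposition}

\begin{proof}
Fix a cobar cocycle representing $g$. Let $\cC(M)$ be the cohomology of the mapping cone of multiplication by this cocycle on the cobar complex of $M\otimes\H_*A_1$. With superscripts denoting bidegrees, we have exact sequences
\begin{equation}\label{cone}
\cE^{(n-20,s-4)}\xrightarrow{g}\cE^{(n,s)}\to\cC^{(n,s)}\to\cE^{(n-21,s-3)}\xrightarrow{g}\cE^{(n-1,s+1)}.
\end{equation}
Both $\cE$ and $\cC$ vanish for $s<0$ and take short exact sequences of comodules to long exact sequences. Let $(T,\lambda,m)$ be either $(\cE,5,5)$ or $(\cC,6,8)$. We claim that
$$T(M)=0\quad\text{for}\quad\omega_\lambda\leq c-m.$$
By Corollary \ref{bounds}(i) and (ii), $T(\Gamma)=0$ for $\omega_\lambda\leq-m$. Filtering $M$ by degree, we get $T(\Gamma\otimes M)=0$ for $\omega_\lambda\leq c-m$. In this range the connecting map
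$$T^{(n+1,s-1)}(\oG\otimes M)\to T^{(n,s)}(M)$$
is therefore surjective. In its source, $\omega_\lambda$ is larger by $\lambda+1\leq8$, and the comodule is concentrated in degrees $\geq c+8$. The claim follows by induction on $s$, for all $M$ and $c$ simultaneously.

For $T=\cE$ the claim is (i). For $T=\cC$ it gives, by (\ref{cone}), statement (ii) and the injectivity of $g$ on classes with $\omega_6\leq c-11$. That region is stable under $g$, so $\ell$ is injective there. Finally, if a fraction $y/g^j$ with $j\geq1$ has $\omega_6\leq c-4$, then $\omega_6(y)\leq c-8$, and (ii) allows us to lower $j$. This proves (iii).
\end{proof}

For $M=\oG$ we can do better, because the bottom class is killed by $g$.

\begin{Lemma}\label{bottom}
Let $\iota\in\Ext_{\A_*}^{0,8}(\oG)$ be the class of $\zeta_1^8$.
\begin{itemize}
\item[(i)] $g\iota=0$.
\item[(ii)] $g^{-1}\cE(\oG)=0$ for $\omega_5\leq7$.
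\item[(iii)] The map $\ell:\cE(\oG)\to g^{-1}\cE(\oG)$ is injective for $\omega_6\leq0$ and surjective for $\omega_6\leq7$.
\end{itemize}
\end{Lemma}

\begin{proof}
The connecting map of $\F\to\Gamma\to\oG$ sends $g\iota$ to $gh_3=0$. So $g\iota$ comes from $\Ext_{\A(2)_*}(\F)$ in bidegree $(28,4)$, which is zero by (\ref{sparse}). This proves (i).

The short exact sequence $\Sigma^8\F\to\oG\to\Gamma'$ gives an exact sequence
$$\cE(\F)\xrightarrow{\ \iota\ }\cE(\oG)\xrightarrow{\ p\ }\cE(\Gamma')\xrightarrow{\ \partial'\ }\cE(\F),$$
where $\iota$ raises $\omega_6$ by $8$ and $\partial'$ lowers it by $15$. By (i), $p$ is injective after inverting $g$. We apply Proposition \ref{lines} to $\Gamma'$ with $c=12$ and to $\F$ with $c=0$. Its first part gives (ii).

Let $y\in\cE(\oG)$ have $\omega_6\leq0$ and $\ell y=0$. Then $py=0$, because $\ell$ is injective on $\cE(\Gamma')$ for $\omega_6\leq1$. So $y=\iota z$ with $\omega_6(z)\leq-8$. Such a class $z$ is divisible by $g$, and hence $y=0$ by (i).

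Now let $\theta\in g^{-1}\cE(\oG)$ have $\omega_6\leq7$. Since $\ell$ is surjective for $\Gamma'$ when $\omega_6\leq8$, we have $p\theta=\ell y'$ for some $y'\in\cE(\Gamma')$. The class $\partial'y'$ is killed by $\ell$ and has $\omega_6\leq-8$, so $\partial'y'=gz$ with $\ell z=0$. By (i), there is a class $\hat g\in\Ext_{\A_*}(\Gamma')$ with $\partial'\hat g=g$. Then $\partial'(y'-\hat gz)=0$, so $y'-\hat gz=py$ for some $y\in\cE(\oG)$. It follows that $p\ell y=p\theta$, and therefore $\ell y=\theta$.
\end{proof}

By \cite[Corollary 3.8]{BEM17}, the class $w_2$ lifts to the $\E_2$-term of the endomorphism spectrum of $A_1$. In place of this result we use a $g$-local statement about the sphere, which can be proved by hand.

\begin{Lemma}\label{w}
There is a class $w\in g^{-1}\Ext_{\A_*}(\F)$ which restricts to $w_2\in g^{-1}\Ext_{\A(2)_*}(\F)$.
\end{Lemma}

\begin{proof}
Put $x=\zeta_1^4$ and $\B_*=\A(2)_*/(x)$, and let $\Lambda=\A_*\square_{\B_*}\F=\Gamma\{1,x\}$. The derivative $D=d/dx$ gives short exact sequences of $\A_*$-comodules
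\begin{equation}\label{D}
\F\to\F\{1,x\}\xrightarrow{D}\Sigma^4\F,\qquad\Gamma\to\Lambda\xrightarrow{D}\Sigma^4\Gamma.
\end{equation}
The second is the first tensored with $\Gamma$, and both connecting maps are multiplication by $h_2$. Since $h_2g^2=0$, both inclusions induce injections on $g^{-1}\Ext_{\A_*}$.

\textbf{Step 1.} We find a square root of $w_2$ in $\Ext_{\A_*}(\Lambda)=\Ext_{\B_*}(\F)$. Consider the Cartan--Eilenberg spectral sequence of the cocentral extension
$$\F[\zeta_1,\zeta_2]/(\zeta_1^4,\zeta_2^4)\to\B_*\to\F[\zeta_3]/(\zeta_3^2).$$
The cohomology of the quotient is $\F[h_{3,0}]$. In $\B_*$ the element $\zeta_2^2$ is primitive, and $\zeta_3$ has reduced coproduct $\zeta_1\otimes\zeta_2^2$. So $h_{3,0}$ transgresses to $h_0h_{2,1}$, where $h_{2,1}=[\zeta_2^2]$. Transgression commutes with the algebraic Steenrod operations $Sq^i:\Ext^{s,t}\to\Ext^{s+i,2t}$, see \cite[Appendix A1.5]{Rav04} or \cite{Wil81}. Since $\zeta_1^4=\zeta_2^4=0$, the total operation is given by
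$$Sq(h_0)=h_1+h_0^2,\qquad Sq(h_1)=h_1^2,\qquad Sq(h_{2,1})=h_{2,1}^2.$$
By the Cartan formula, $h_{3,0}^2$ transgresses to $Sq^1(h_0h_{2,1})=h_1h_{2,1}^2$, and $h_{3,0}^4$ transgresses to $Sq^2(h_1h_{2,1}^2)=0$. Hence some $a\in\Ext_{\B_*}(\F)$ of bidegree $(24,4)$ restricts to $h_{3,0}^4$. In particular $a^2\neq0$.

By (\ref{sparse}) and (\ref{D}), the map $D$ on $\Ext_{\A_*}(\Lambda)$ is injective in bidegrees $(24,4)$ and $(44,8)$, and zero in bidegree $(48,8)$. Using (\ref{sparse}) again, we conclude that $Da=g$ and that $a^2$ is the image of $w_2$.

\textbf{Step 2.} Since $h_2g^2=0$, there is a class $b\in\Ext_{\A_*}(\F\{1,x\})$ with $Db=g^2$. Its image in $\Ext_{\A_*}(\Lambda)$ is $ga$, because $D$ is injective in bidegree $(44,8)$. So $b^2\in\Ext_{\A_*}(\F\{1,x,x^2\})$ has the same image in $\Ext_{\A_*}(\Lambda)$ as $g^2w_2$.

Now invert $g$, and consider the short exact sequence
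$$\F\{1,x^2\}\to\F\{1,x,x^2\}\xrightarrow{D}\Sigma^4\F.$$
As $D$ is a derivation, the inclusion $\F\to\F\{1,x\}$ sends $D(b^2)$ to $g^2b+bg^2=0$. Thus $D(b^2)=0$, and $b^2$ comes from a class $b'\in g^{-1}\Ext_{\A_*}(\F\{1,x^2\})$. The inclusion $\F\{1,x^2\}\subset\Gamma$ sends $b'$ to $g^2w_2$, since this can be checked in $\Lambda$. As $x^2=\zeta_1^8$, the image of $g^2w_2$ in $g^{-1}\Ext_{\A_*}(\oG)$ is then a multiple of $\iota$, hence zero by Lemma \ref{bottom}(i). So $g^2w_2$, and with it $w_2$, lifts to $g^{-1}\Ext_{\A_*}(\F)$.
\end{proof}

\begin{Theorem}\label{algebraic}\leavevmode
\begin{itemize}
\item[(i)] The map $H_*:g^{-1}\cE(\F)\to g^{-1}\cE(\Gamma)$ is surjective, and it is injective for $\omega_5\leq1$.
\item[(ii)] Let $x\in\cE(\Gamma)$ and $\xi\in g^{-1}\cE(\F)$ have the same bidegree, with $\omega_6\leq0$, and suppose that $\ell x=H_*\xi$. Then there is a class $\tilde x\in\cE(\F)$ with $H_*\tilde x=x$ and $\ell\tilde x=\xi$.
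\end{itemize}
\end{Theorem}

\begin{proof}
(i) By (\ref{les}) and Lemma \ref{bottom}(ii), the map is surjective for $\omega_5\leq7$ and injective for $\omega_5\leq1$. Its image therefore contains the generators in Corollary \ref{bounds}(iii), and it is stable under $w_2$ by Lemma \ref{w}.

(ii) We use (\ref{les}) and the two halves of Lemma \ref{bottom}(iii). Since $\ell qx=qH_*\xi=0$, we have $qx=0$, so $x=H_*x'$ for some $x'\in\cE(\F)$. Then $\xi-\ell x'=\partial\theta$, where $\theta\in g^{-1}\cE(\oG)$ has $\omega_6\leq7$. Write $\theta=\ell y$ and take $\tilde x=x'+\partial y$.
\end{proof}

\subsection{The topological $tmf$-Hurewicz homomorphism}

We now prove the $g$-local form of the theorem.

\begin{Proposition}\label{local}
Every permanent cycle of $g^{-1}\E_2(tmf\wedge A_1)$ is the image of a permanent cycle of $g^{-1}\E_2(A_1)$.
\end{Proposition}

\begin{proof}
In either localised $\E_2$-term, let $B_2\subset B_3\subset Z_3\subset Z_2$ be the usual subgroups of boundaries and cycles, so that $g^{-1}\E_{r+1}=Z_r/B_r$.

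We first show that $H_*$ maps $Z_2$ onto $Z_2$. By Corollary \ref{bounds}(iii), a class of $g^{-1}\E_2(tmf\wedge A_1)$ can be written as $w_2^{2k}y=w^{2k}y$ with $\omega_5(y)\leq11$. Suppose that it is a $d_2$-cycle. We have $d_2(w^2)=0$ by the Leibniz rule, and $w_2$ acts injectively, so $d_2y=0$. By Theorem \ref{algebraic}(i), $y$ has a lift $\tilde y\in g^{-1}\E_2(A_1)$. The class $d_2\tilde y$ lies in the kernel of $H_*$ and has $\omega_5\leq0$, so it is zero by the same theorem. Thus $w^{2k}\tilde y$ is a $d_2$-cycle lifting the given class.

The differential $d_2$ maps $g^{-1}\E_2$ onto $B_2$, and $d_3$ maps $Z_2$ onto $B_3/B_2$. Since $H_*$ is surjective on $g^{-1}\E_2$ and on $Z_2$, it maps $B_3$ onto $B_3$.

Finally, $\beta g^4$ is invertible in $g^{-1}\E_2(tmf)$, because $\beta\gamma=g^2$. The inverse of an invertible cycle is a cycle, so Theorem \ref{facts}(iii) gives $d_3\big((\beta g^4)^{-1}w_2^2\big)=1$. Hence the ring $g^{-1}\E_4(tmf)$ is zero, and so is its module $g^{-1}\E_4(tmf\wedge A_1)$. Every permanent cycle of $g^{-1}\E_2(tmf\wedge A_1)$ thus lies in $Z_3=B_3$. It lifts to an element of $B_3\subset g^{-1}\E_2(A_1)$, and boundaries are permanent cycles.
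\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x\in\E_2(tmf\wedge A_1)$ be a nonzero permanent cycle. By Corollary \ref{bounds}(i), $\omega_6(x)\leq0$. Proposition \ref{local} gives a permanent cycle $\xi\in g^{-1}\E_2(A_1)$ with $H_*\xi=\ell x$, and Theorem \ref{algebraic}(ii) gives $\tilde x\in\E_2(A_1)$ with $H_*\tilde x=x$ and $\ell\tilde x=\xi$. By Proposition \ref{lines}(iii) for $M=\F$, Lemma \ref{detect} applies to $A_1$. So $\tilde x$ is a permanent cycle, and we have shown that
$$H_*:\E_\infty(A_1)\to\E_\infty(tmf\wedge A_1)$$
is surjective.

Both spectra are connective and their homotopy groups are finite $2$-groups. Their Adams spectral sequences therefore converge to these groups, with a finite filtration in each stem. A map of finitely filtered groups which is surjective on the associated graded groups is surjective.
\end{proof}

\end{document}
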